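\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}_g}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\TT{\mathcal{T}}
\def\KK{\mathcal{K}}
\def\Sol{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Fractional equations with elliptic degeneracy]{Uniqueness, selection and free boundaries for \\ fractional equations with elliptic degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the solutions of the Dirichlet problem for $|Du|^\gamma Iu=0$, where $I$ is a fully nonlinear nonlocal operator of order $2s\in(0,2)$. The solution is unique if and only if the $I$-harmonic function with the same exterior data obeys the classical maximum and minimum principles. In general, a weighted regularization selects one solution for each weight, and these solutions are dense among all. For the fractional Laplacian we prove a monotonicity formula that holds whatever the number and the heights of the flat pieces of the solution. We deduce that the free boundary has dimension at most $N-1$, and that it is analytic near every point of frequency less than two.
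\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Elliptic equations whose diffusion switches off at the critical points of the solution behave very differently in the local and the nonlocal settings. Imbert and Silvestre \cite{IS} showed that every viscosity solution of $|Du|^\gamma\Delta u=0$ is harmonic. For integro-differential operators this cancellation fails: a function can be constant on an open set, called a \emph{facet}, while its fractional Laplacian does not vanish there. The homogeneous equation is therefore a free boundary problem, related to the superconductivity problem of \cite{CSa,CSSh}. The position of the facets, their heights, and the sign of the operator on them are all unknown.

Let $s\in(0,1)$ and $\gamma>0$, and let $\Omega\subset\R^N$ be a bounded $C^2$ domain. Let $g$ be continuous in $\R^N\setminus\Omega$ and integrable against $(1+|x|)^{-N-2s}$. We consider
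\begin{equation}\label{eq}
\left\{\begin{array}{rll}|Du|^\gamma Iu&=0&\mbox{in }\Omega,\\ u&=g&\mbox{in }\R^N\setminus\Omega,\end{array}\right.
\end{equation}
where $I$ is $\Delta^s=-(-\Delta)^s$ or any Isaacs operator of the form \eqref{operator}. We write $\HH$ for the set of viscosity solutions in $C(\R^N)$, which does not depend on $\gamma$. It contains the function $w$ with $Iw=0$ in $\Omega$ and $w=g$ outside. We write $g\in\mathcal P(\Omega)$ if $\HH=\{w\}$.

Ara\'ujo, dos Prazeres and Topp \cite{APT} proved that $\HH$ has a least element $\underline u$ and a greatest element $\bar u$. They showed that $g\in\mathcal P(\Omega)$ if $Dw$ stays away from zero, and that $g\notin\mathcal P(\Omega)$ if $w$ has a strict local extremum. Their sharp regularity theorem for $|Du|^\gamma\Delta^su=f$ assumes $g\in\mathcal P(\Omega)$. They asked for a classification of $\mathcal P(\Omega)$, and for a way of finding the solutions other than $\underline u$, $w$ and $\bar u$. Interior gradient estimates have since been obtained by Ara\'ujo and Sobral \cite{AS}; see also \cite{DPT}. In this paper we answer both questions, and we establish the regularity of the free boundary.

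We say that a continuous function $v$ has a \emph{well} if
$$
\min_{\overline O}v<\min_{\partial O}v\quad\mbox{for some open set }O\Subset\Omega,
$$
and that it has a \emph{peak} if $-v$ has a well. Our first result is the classification.

\begin{theorem}\label{teoclass}
One has $\bar u=w$ if and only if $w$ has no well, and $\underline u=w$ if and only if $w$ has no peak. Consequently,
$$
g\in\mathcal P(\Omega)\quad\Longleftrightarrow\quad\min_{\partial O}w\le w\le\max_{\partial O}w\ \mbox{ in every open set }O\Subset\Omega.
$$
More generally, $\bar u$ is the only $v\in\HH$ that has no well and satisfies $Iv\le0$ in $\Omega$.
\end{theorem}

To find the other solutions, we take $\sigma\in C(\overline\Omega)$ and $\epsilon>0$, and let $u_{\epsilon,\sigma}$ solve
\begin{equation}\label{eqeps}
(\epsilon+|Du|^\gamma)Iu=\epsilon\sigma\ \mbox{ in }\Omega,\qquad u=g\ \mbox{ in }\R^N\setminus\Omega.
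\end{equation}
A regularization of this kind is suggested by an example in \cite[Section 5]{APT}.

\begin{theorem}\label{teosel}
The following statements hold.
\begin{enumerate}
\item[(i)] As $\epsilon\to0$, the whole family $u_{\epsilon,\sigma}$ converges uniformly to some $u_\sigma\in\HH$.
\item[(ii)] One has $u_0=w$ and $u_\sigma-u_{\sigma'}\le C\max(\sigma'-\sigma)_+$, where $C$ depends only on $N$, $s$, the ellipticity constants and $\operatorname{diam}\Omega$.
\item[(iii)] $\HH$ is the uniform closure of $\{u_\sigma:\sigma\in C(\overline\Omega)\}$.
\item[(iv)] $\HH$ is connected, and $\{u(x):u\in\HH\}=[\underline u(x),\bar u(x)]$ for each $x\in\Omega$. Thus \eqref{eq} has either one solution or a continuum of them.
\end{enumerate}
\end{theorem}

We turn to the shape of a single solution, for $I=\Delta^s$. Let $U(x,y)$ be the Caffarelli--Silvestre extension of $u$, even in $y$. Let $\BB_r(x_0)\subset\R^{N+1}$ be the ball centered at $(x_0,0)$, and set
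$$
\EE(x_0,r)=\int_{\BB_r(x_0)}|y|^{1-2s}|\nabla U|^2\,dx\,dy.
$$

\begin{theorem}\label{teomon}
Let $s\in(0,1)$ and $I=\Delta^s$, and let $u\in\HH$ be nonconstant in $\R^N$. For every $x_0\in\Omega$, $\log\EE(x_0,r)$ is a convex function of $\log r$ for $0<r<\operatorname{dist}(x_0,\partial\Omega)$.
\end{theorem}

We may therefore define the \emph{frequency} $\kappa(x_0)$ by
\begin{equation}\label{freq}
2^{N-2s+2\kappa(x_0)}=\lim_{r\to0}\frac{\EE(x_0,2r)}{\EE(x_0,r)}.
\end{equation}
Solutions are $C^1$ in $\Omega$, and their \emph{free boundary} is $\Gamma=\Omega\cap\partial\{Du=0\}$.

\begin{theorem}\label{teofb}
Under the assumptions of Theorem \ref{teomon}, the following statements hold.
\begin{enumerate}
\item[(i)] At each $x_0\in\Gamma$, either $\kappa(x_0)=1+s$ or $\kappa(x_0)\ge2$. Moreover, $u(x)-u(x_0)=O(|x-x_0|^{\kappa(x_0)})$.
\item[(ii)] Near each $x_0\in\Gamma$ with $\kappa(x_0)=1+s$, the set $\Gamma$ is a real analytic hypersurface, and one of the functions $v=\pm(u-u(x_0))$ solves the obstacle problem $\min\{(-\Delta)^sv,v\}=0$.
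\item[(iii)] $\Gamma$ has Hausdorff dimension at most $N-1$. Outside a subset of dimension at most $N-2$, the frequency on $\Gamma$ is $j+s$, $j+2s$ or $j+1$, with $j\ge1$ an integer. If $N=1$, then $\Gamma$ is locally finite in $\Omega$.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Feldman and Huang \cite{FH1,FH2}. They study harmonic functions in a half ball with the boundary condition $\min\{\partial_yU,|D_xU|\}=0$. This corresponds to $I=\Delta^{1/2}$ with the additional sign condition $Iu\ge0$. In \cite{FH1} they characterize the minimal supersolution by a boundary maximum principle, and Theorem \ref{teoclass} is the counterpart of that result for every order and for nonlinear operators with rough kernels. A continuum of solutions of their problem appears in \cite[Section 8]{FH2}. The fact that a well causes nonuniqueness is essentially \cite[Theorem 5(v)]{APT}.

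Feldman and Huang also prove an Almgren formula, assuming that the facets have finitely many heights. The assumption is used because Almgren's argument tests the equation with $U$, which leaves the error term $\int u\,\Delta^su$. We test instead with $V=X\cdot\nabla U$, which vanishes on every facet, and we do so in the equations of both $U$ and $V$. Theorems \ref{teomon} and \ref{teofb} thus need no finiteness or sign assumption, and they also apply to the problem of \cite{FH1}; see Remark \ref{remFH}.

Two questions are not settled here. We do not know whether, for $N\ge2$, facets of different heights can accumulate at a point of frequency at least two. We also have no analogue of Theorem \ref{teofb} for operators other than $\Delta^s$.

\smallskip

Section \ref{prelim} fixes the setting. Section \ref{seccomp} describes the set where the difference of two solutions is largest, and Section \ref{secsel} derives Theorems \ref{teoclass} and \ref{teosel} from this description. Theorem \ref{teomon} is proved in Section \ref{secmon}, and Theorem \ref{teofb} in Section \ref{secfb}.

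\section{Preliminaries}\label{prelim}

We consider operators
\begin{equation}\label{operator}
Iu(x)=\inf_i\sup_j\ \mathrm{P.V.}\int_{\R^N}[u(x+z)-u(x)]K_{ij}(z)\,dz,
\end{equation}
with even measurable kernels satisfying $\lambda\le|z|^{N+2s}K_{ij}(z)\le\Lambda$, where $\lambda>0$. We denote by $I_r$ the same expression with the integrals restricted to $|z|\ge r$.

Let $\CC$ be the set of functions in $C(\R^N)$ that equal $g$ outside $\Omega$, with the uniform distance. Translations are continuous in the weighted $L^1$ space to which these functions belong. Hence $(u,x)\mapsto I_ru(x)$ is continuous on $\CC\times\overline\Omega$ for each $r>0$. We set
$$
d=\operatorname{diam}\Omega,\qquad Q=\overline\Omega+\overline B_d,\qquad c_0=\lambda\int_{|z|\ge d}|z|^{-N-2s}dz.
$$

\begin{definition}
Let $\epsilon\ge0$. A function $u\in\CC$ is a viscosity subsolution of \eqref{eqeps} if, whenever a smooth $\varphi$ touches $u$ from above at $x\in\Omega$ in a ball $B_\delta(x)$, the function $v$ equal to $\varphi$ in that ball and to $u$ elsewhere satisfies
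$$
(\epsilon+|D\varphi(x)|^\gamma)Iv(x)\ge\epsilon\sigma(x).
$$
Supersolutions are defined symmetrically, and solutions are both.
\end{definition}

The case $\epsilon=0$ is \eqref{eq}. Suppose that $p=D\varphi(x)$ and $\epsilon+|p|>0$, and put $\vartheta=\epsilon/(\epsilon+|p|^\gamma)\in[0,1]$. Letting $\delta\to0$ as in \cite[Lemma 3.3]{CS}, one finds that the second differences of $u$ at $x$ are absolutely integrable against $|z|^{-N-2s}$, and that
\begin{equation}\label{point}
Iu(x)\ge\vartheta\sigma(x)
\end{equation}
in the classical sense. If moreover $u(x+z)\le u(x)+p\cdot z+k|z|^2$ for $|z|<r$, with $r\le d$ and $k\geq0$, then
\begin{equation}\label{trunc}
I_ru(x)+Ck\ge\vartheta\sigma(x).
\end{equation}
We use the symmetric statements for supersolutions without comment.

We take the following from \cite[Appendix A, Proposition 1, Theorems 4 and 5(i)]{APT}.

\begin{theorem}\label{teoAPT}
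For $\epsilon>0$, problem \eqref{eqeps} has a unique solution in $\CC$. For each constant $T\ne0$, the equation $|Du|^\gamma Iu=T$ satisfies the comparison principle and has a solution in $\CC$. The set $\HH$ has a least and a greatest element.
\end{theorem}

By \eqref{point}, we have in the viscosity sense
\begin{equation}\label{between}
\min\{\sigma,0\}\le Iu_{\epsilon,\sigma}\le\max\{\sigma,0\}\quad\mbox{in }\Omega.
\end{equation}
If $|\sigma|\le T$ and $0<\epsilon\le1$, then $u_{\epsilon,\sigma}$ also lies between the solutions of $|Du|^\gamma Iu=\pm T$. By this bound and the interior H\"older estimate \cite[Theorem 12.1]{CS}, these functions form a precompact subset of $\CC$. By stability of viscosity solutions, their limits as $\epsilon\to0$ belong to $\HH$ and satisfy \eqref{between}. For the same reason, $\HH$ is closed.

\begin{lemma}\label{lemtwo}
There is a modulus of continuity $\omega$ with the following property. Let $u,v\in\CC$ and $x,y\in\Omega$, and let $m=u(x)-v(y)\ge0$. If $u(x+z)-v(y+z)\le m$ for $|z|\le d$, then
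$$
I_ru(x)\le I_rv(y)-c_0m+\omega(|x-y|),\qquad0<r\le d.
$$
The same holds for $I$ when both sides are classically defined.
\end{lemma}

\begin{proof}
For each kernel, the difference of the two integrals is at most
$$
\int_{|z|\ge d}[g(x+z)-g(y+z)-m]K_{ij}(z)\,dz\le\Lambda\int_{|z|\ge d}\frac{|g(x+z)-g(y+z)|}{|z|^{N+2s}}dz-c_0m.
$$
The last integral tends to zero with $|x-y|$, by continuity of translations.
\end{proof}

\section{Comparison of two solutions}\label{seccomp}

We first show that comparison can fail only where a local maximum of one solution meets a local minimum of the other. The translation argument is adapted from Barles and Busca \cite{BB}.

\begin{proposition}\label{propcontact}
Let $u,v\in\HH$, and suppose that $M=\max(u-v)=(u-v)(x_0)>0$. Define the compact set
$$
S=\{u=u(x_0)\}\cap\{v=v(x_0)\}\subset\Omega.
$$
For all small $r>0$, we have $u\le u(x_0)$ and $v\ge v(x_0)$ in $S+\overline B_{2r}$, and
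\begin{equation}\label{gap}
I_ru\le I_rv-c_0M\quad\mbox{on }S.
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{gap} is Lemma \ref{lemtwo} with $x=y$. Choose $\delta\in(0,d)$ so that $\omega(\delta)<c_0M/2$, and so that $u$ and $v$ change by less than $M/2$ between points of $Q$ at distance at most $\delta$. Take $k$ with $k\delta^2/4>\max_Q|u|+\max_Q|v|$, and then $\rho\in(0,\delta/2)$ with $k\rho^2\le M/2$.

For $|h|\le\rho$, let $(x,y)$ maximize
$$
u(x)-v(y)-k|x-y-h|^2
$$
over $Q\times Q$. The maximum is at least $M/2$. Hence $|x-y|<\delta$ and $u(x)-v(y)\ge M/2$. Since $u=v$ outside $\Omega$, both points lie in $\Omega$. If $x-y\ne h$, both test functions have the nonzero gradient $2k(x-y-h)$. Then \eqref{point} and Lemma \ref{lemtwo} give the contradiction
$$
0\le Iu(x)\le Iv(y)-c_0M/2+\omega(\delta)<0.
$$
Thus $x-y=h$. It follows that $\Phi(h)=\max\{u(x)-v(y):x,y\in Q,\ x-y=h\}$ satisfies
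$$
\Phi(h')\le\Phi(h)+k|h-h'|^2\quad\mbox{for all }|h|,|h'|\le\rho.
$$
So $\Phi$ has zero derivative, and $\Phi\equiv M$ in $\overline B_\rho$. This says that $u(x)-v(y)\le M$ whenever $x,y\in Q$ and $|x-y|\le\rho$. Taking one of the two points in $S$ finishes the proof.
\end{proof}

\begin{lemma}\label{lemwell}
In the setting of Proposition \ref{propcontact}, let $S'\subset S$ be nonempty, open and closed in $S$. Suppose that $I_ru<0$ on $S'$. Then there is an open set $O\Subset\Omega$ containing $S'$ such that $S'$ is the set of minimum points of $v$ in $\overline O$. In particular, $v$ has a well.
\end{lemma}

\begin{proof}
We claim that $u$ is constant near each $x_1\in S'$. Choose $\rho\in(0,r/2)$ and $\theta>0$ with $I_ru\le-\theta$ in $B_{2\rho}(x_1)\subset\Omega$. Suppose that $u(z)<u(x_1)$ for some $z\in B_\rho(x_1)$. For $k>0$, let $x$ maximize $u-k|\cdot-z|^2$ over $\overline B_{2r}(x_1)$.

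Since $u\le u(x_1)$ in this ball, $|x-z|\le|x_1-z|$. Hence $x\in B_{2\rho}(x_1)$ and $B_r(x)\subset B_{2r}(x_1)$. For small $k$ we also have $x\ne z$, so the test gradient is nonzero. Now \eqref{trunc} gives $Ck\ge\theta$, which is false for small $k$. This proves the claim.

Take a neighborhood $O$ of $S'$ so small that $\overline O\cap S=S'$, and that $u=u(x_0)$ and $v\ge v(x_0)$ in $\overline O$. Any point of $\overline O$ where $v=v(x_0)$ lies in $S$, hence in $S'$.
\end{proof}

The operator $u\mapsto-I(-u)$ has all the properties that we have used. Hence, if $I_rv>0$ on $S'$, then $S'$ is the set of maximum points of $u$ in such a set $\overline O$.

\section{Selection and uniqueness}\label{secsel}

\subsection{The selection principle}
Here we prove Theorem \ref{teosel}.

\begin{proof}[Proof of (i) and (ii)]
Let $u$ and $v$ be limits of $u_{\epsilon,\sigma}$ and $u_{\epsilon,\sigma'}$ along two arbitrary sequences $\epsilon\to0$. Put $t=\max(\sigma'-\sigma)_+$ and $M=\max(u-v)$. It suffices to show that $c_0M\le t$. For $\sigma=\sigma'$ this gives uniqueness of the limit, hence (i). In general it gives (ii), since $u_{\epsilon,0}=w$.

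Suppose that $c_0M>t$, and apply Proposition \ref{propcontact}. Using constant test functions in \eqref{between}, we get for all small $r$
\begin{equation}\label{bounds}
I_ru\ge\min\{\sigma,0\},\qquad I_rv\le\max\{\sigma,0\}+t\qquad\mbox{on }S.
\end{equation}
By \eqref{gap}, $|\sigma|\ge c_0M-t>0$ on $S$. So $S$ is the disjoint union of the compact sets $S_\pm=S\cap\{\pm\sigma>0\}$.

Assume that $S_-\ne\emptyset$. On this set $I_ru\le t-c_0M<0$, and Lemma \ref{lemwell} provides a neighborhood $O$. Along a subsequence, minimum points in $\overline O$ of the approximations $u_{\epsilon,\sigma'}$ of $v$ converge to some $x\in S_-$. At those points a constant touches from below in a ball of fixed small radius $r$, and $\vartheta=1$. Passing to the limit in \eqref{trunc} and using \eqref{bounds}, we find
$$
I_rv(x)\le\sigma'(x)\le\sigma(x)+t\le I_ru(x)+t.
$$
This contradicts \eqref{gap}.

Otherwise $S=S_+$, and $I_rv\ge c_0M>0$ there. We argue in the same way with maximum points of the approximations of $u$. This gives $x\in S_+$ with $I_ru(x)\ge\sigma(x)\ge I_rv(x)-t$, which again contradicts \eqref{gap}.
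\end{proof}

\begin{proof}[Proof of (iii)]
Fix $u\in\HH$ and $\tau>0$. For $n\ge1$, the map $\sigma\mapsto n(u_\sigma-u)$ is continuous on $C(\overline\Omega)$, by (ii). It sends the closed ball of radius $n\|\bar u-\underline u\|_\infty$ into a compact subset of that ball. Schauder's theorem gives $\sigma$ with
$$
\sigma=n(u_\sigma-u)\quad\mbox{in }\overline\Omega.
$$
We show that $u_\sigma-u\le8\tau$ for large $n$. The lower bound is symmetric.

Choose $\delta$ so that $\omega(\delta)<c_0\tau$, and so that $u$ and $\bar u$ change by at most $\tau$ between points of $Q$ at distance at most $\delta$. Choose $k$ with $k\delta^2>\operatorname{osc}_Qu$. Neither constant depends on $n$. Suppose that $\max(u_\sigma-u)>8\tau$. Take $v=u_{\epsilon,\sigma}$ with $\|v-u_\sigma\|_\infty\le\tau$, and let $(x,y)$ maximize $v(x)-u(y)-k|x-y|^2$ over $Q\times Q$.

Then $v(x)-u(y)\ge7\tau$, and comparison with $(x,x)$ gives $|x-y|<\delta$. Since $v\le\bar u+\tau$ and $\bar u=u$ outside $\Omega$, both points lie in $\Omega$. Also $\sigma(x)\ge5n\tau>0$. If $x\ne y$, then \eqref{point} and Lemma \ref{lemtwo} give
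$$
0\le Iv(x)\le Iu(y)-7c_0\tau+\omega(\delta)<0.
$$
Hence $x=y$, and \eqref{trunc} with $p=0$ yields $5n\tau\le I_dv(x)+Ck$. The right-hand side is bounded independently of $n$, because $\underline u-\tau\le v\le\bar u+\tau$. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of (iv)]
By (ii) and (iii), $\HH$ is the closure of a connected set. For constants $T\ge\|\sigma\|_\infty$ we have $u_T\le u_\sigma\le u_{-T}$. So (iii) implies
\begin{equation}\label{ends}
u_{-T}\to\bar u\quad\mbox{and}\quad u_T\to\underline u\quad\mbox{uniformly as }T\to+\infty.
\end{equation}
The continuous function $T\mapsto u_T(x)$ takes every intermediate value.
\end{proof}

\subsection{Classification of the exterior data}

\begin{proof}[Proof of Theorem \ref{teoclass}]
By \eqref{ends}, $\bar u$ is the uniform limit of functions $v_T=u_{\epsilon(T),-T}$ as $T\to+\infty$. Thus $I\bar u\le0$, by \eqref{between}. Suppose that $\bar u$ has a well $O$. For large $T$, the minimum of $v_T$ in $\overline O$ is attained at a point $x_T$ with $B_r(x_T)\subset O$, where $r$ is independent of $T$. By \eqref{trunc}, $I_rv_T(x_T)\le-T$. The left-hand side is bounded, so $\bar u$ has no well.

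Conversely, let $v\in\HH$ satisfy $Iv\le0$ and $v\ne\bar u$. Apply Proposition \ref{propcontact} to $\bar u$ and $v$. A constant test function gives $I_rv\le0$ on $S$, so $I_r\bar u<0$ on $S$ by \eqref{gap}. By Lemma \ref{lemwell}, $v$ has a well.

This proves the last assertion of the theorem. The others follow by taking $v=w$, and by symmetry.
\end{proof}

\noindent\textit{Intervals.} If $N=1$, then $g\in\mathcal P(\Omega)$ if and only if $w$ is monotone in $\Omega$.

\smallskip
\noindent\textit{Radial data.} Let $I=\Delta^s$, $\Omega=B_1$ and $g$ radial. Then $w$ is radial, so there is a continuum of solutions unless $w$ is constant in $B_1$.

\smallskip
\noindent\textit{Saddle points.} By \cite{DSV}, there are $s$-harmonic functions in the unit disc arbitrarily close to $x_1^2-x_2^2$ in $C^2$. They have a critical point but no local extremum, so their exterior data belong to $\mathcal P(\Omega)$.

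\section{A monotonicity formula}\label{secmon}

\subsection{The extended problem}
From now on $I=\Delta^s$. We write $X=(x,y)$, $a=1-2s$, $dm=|y|^adX$ and $\Pi=\{y=0\}$. The gradient in $x$ is $D$, and the full gradient is $\nabla$. The words harmonic and subharmonic refer to $L=\operatorname{div}(|y|^a\nabla)$. The function $|y|^{2s}$ is harmonic off $\Pi$, and
$$
P_z(X)=|x-z|^2-\tfrac{N}{2-2s}\,y^2
$$
is harmonic everywhere. We call a function \emph{admissible} if it is continuous, even in $y$, and harmonic off $\Pi$. We set
$$
\TT U(x)=\lim_{y\to0}|y|^{-2s}\big(U(x,y)-U(x,0)\big).
$$

The extension \cite{CSext} of $u$ is the admissible function
$$
U(x,y)=c\int_{\R^N}\frac{|y|^{2s}u(x+z)}{(|z|^2+y^2)^{(N+2s)/2}}\,dz.
$$
By monotone convergence, $\TT U=c'\Delta^su\in[-\infty,\infty]$, with $c'>0$, at each point where a smooth function touches $u$ from one side. In view of \eqref{point}, extensions of solutions belong locally to the following class.

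\begin{definition}\label{defS}
Let $\BB$ be a ball centered on $\Pi$, or $\R^{N+1}$. An admissible function $U$ belongs to $\Sol(\BB)$ if $\TT U(x)\ge0$ (resp.\ $\le0$) whenever a smooth function with nonzero gradient touches $U(\cdot,0)$ from above (resp.\ below) at $x$.
\end{definition}

\begin{remark}\label{remFH}
We prove Theorems \ref{teomon} and \ref{teofb} for all nonconstant $U\in\Sol(\BB)$. For $s=1/2$ this includes the viscosity solutions of \cite{FH1}. Indeed, in the decomposition (b) below, one may replace the trace by a touching paraboloid in $B_\delta(x)$ before extending. This gives smooth test functions whose normal derivatives at $x$ tend to $\TT U(x)$ as $\delta\to0$.
\end{remark}

We use three standard facts from the linear theory \cite{FKS,HKM,CSS,STV}.
\begin{enumerate}
\item[(a)] The Caccioppoli inequality, the local maximum principle, the weak Harnack inequality and the strong maximum principle hold for $L$. Even harmonic functions are smooth, with interior estimates.
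\item[(b)] Let $W$ be admissible in $\BB_2$, and let $\chi\in C_c^\infty(B_2;[0,1])$ equal $1$ in $B_{3/2}$. Then $W=\tilde W+|y|^{2s}R$ in $\BB_1$, where $\tilde W$ is the extension of $\chi W(\cdot,0)$ and $\|R\|_{C^1(\BB_1)}\le C\|W\|_\infty$. Hence $DW$ is locally bounded if the trace is locally Lipschitz. Also, a bounded admissible sequence with uniformly convergent traces is locally uniformly precompact.
\item[(c)] Let $Z$ be continuous, even, and subharmonic off $\Pi$, but not subharmonic. Then there are a ball $\BB'$ centered on $\Pi$, an even harmonic $H\in C(\overline{\BB'})$, and $b>0$ such that $Z-H+b|y|^{2s}$ attains its maximum over $\overline{\BB'}$ only in $\BB'\cap\Pi$. One takes for $H$ a harmonic replacement of $Z$ that does not lie above $Z$.
\end{enumerate}

\subsection{Gradient estimates}
Gradient H\"older estimates for this equation are due to Ara\'ujo and Sobral \cite{AS}. We need a version that is local in $\R^{N+1}$ and covers every $s$, so we include a proof. It combines a small perturbation argument in the spirit of \cite{Sa,IS} with the usual alternative for degenerate equations; see for instance \cite{IJS}.

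\begin{lemma}\label{lemlip}
Let $|W|\le1$ and $W+q\cdot x\in\Sol(\BB_2)$. Put $\eta=0$ if $q=0$, and $\eta=8/|q|$ otherwise. Then
$$
|W(x,0)-W(x',0)|\le C(|x-x'|+\eta)\quad\mbox{for }x,x'\in B_{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\tilde w=\chi W(\cdot,0)$. By (b), there is a function $f$ with universal Lipschitz constant such that $\Delta^s\tilde w\ge f$ (resp.\ $\le f$) at the points of $B_1$ where $\tilde w$ is touched from above (resp.\ below) with gradient different from $-q$.

Let $\ell(x)=1-|x|^2$ and $\Psi=A/\ell$, with $A$ large. Suppose that
$$
\tilde w(x)-\tilde w(x')-(|x-x'|+\eta)\Psi(x)
$$
has a positive supremum over $B_1\times\R^N$. By uniform continuity, the supremum is attained at some $(x,x')$. Write $\ell=\ell(x)$, $h=x-x'\ne0$ and $\rho=|h|+\eta$. Then $\rho\le2\ell/A$, so $x'\in B_1$.

The test gradients at $x'$ and $x$ are $\Psi(x)h/|h|$ and $\Psi(x)h/|h|+\rho D\Psi(x)$. Their lengths lie between $\Psi(x)/2$ and $2\Psi(x)$. They are nonzero, and if $q\ne0$ their lengths are at most $4/\eta<|q|$. Thus $v=\tilde w-\tilde w(\cdot-h)$ satisfies $\Delta^sv(x)\ge-C\rho$.

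Let $r=\theta\ell$ with $0<\theta\le1/4$. Split $|z|^{-N-2s}=K_0+K_1$, where $K_1=\max\{|z|,r\}^{-N-2s}$. Since $v-\rho\Psi$ is maximal at $x$, the kernel $K_0$ contributes at most $C\rho A\ell^{-3}r^{2-2s}$. For $K_1$ we use $v(x)\ge\rho A/\ell$ and
$$
\int v(x+z)K_1(z)\,dz\le|h|\,\|DK_1\|_{L^1}\le C\rho r^{-1-2s}.
$$
Altogether, $-C\le\ell^{-1}r^{-2s}(CA\theta^2+C\theta^{-1}-cA)$. This is false if we fix $\theta$ small and then $A$ large.
\end{proof}

In particular, $DU$ is locally bounded for every $U\in\Sol(\BB)$.

\begin{lemma}\label{lemsub}
If $U\in\Sol(\BB)$ and $e\in\R^N$ is a unit vector, then $(\partial_eU)_+$ is a weak subsolution of $L$.
\end{lemma}

\begin{proof}
For small $\delta,\tau>0$, define in a smaller ball
$$
Z(x,y)=\max_{0\le t'\le t\le\delta}\big\{U(x+te,y)-U(x+t'e,y)-\tau(t-t')\big\}\ge0.
$$
It is enough to show that $Z$ is subharmonic, because $Z/\delta\to(\partial_eU)_+$ boundedly off $\Pi$ as $\tau\to0$ and then $\delta\to0$. Off $\Pi$, $Z$ is a maximum of harmonic functions. If it is not subharmonic, take $\BB'$, $H$ and $b$ from (c). At the maximum points we have $Z>0$, since $-H+b|y|^{2s}$ has no local maximum on $\Pi$.

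Now maximize
$$
U(x+te,y)-U(x'+t'e,y)-\tau(t-t')-H(x,y)+b|y|^{2s}-k|x-x'|^2
$$
over $(x,y)\in\overline{\BB'}$, $|x-x'|\le\delta$ and $0\le t'\le t\le\delta$. As $k\to\infty$, we have $x-x'\to0$, and $(x,y)$ approaches the maximum points above. So for large $k$ the point $(x,y)$ is interior and $t'<t$. The strong maximum principle, with $x-x'$, $t$ and $t'$ frozen, gives $y=0$.

The trace of $U$ is then touched from below at $x'+t'e$ with gradient $p'=2k(x-x')$. It is touched from above at $x+te$ with gradient $p=p'+DH(x,0)$. Decreasing $t$ with $x+te$ fixed gives $p\cdot e\ge\tau$. Increasing $t'$ with $x'+t'e$ fixed gives $p'\cdot e\ge\tau$. Therefore $\TT U(x+te)-\TT U(x'+t'e)\ge0$. But maximality in $y$ shows that this difference is at most $-b$.
\end{proof}

\begin{lemma}\label{lemflat}
There is a universal $\epsilon_0>0$ such that, if $U\in\Sol(\BB_3)$, $|e|=1$ and $|U-e\cdot x|\le\epsilon_0$, then $U$ is harmonic in $\BB_1$.
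\end{lemma}

\begin{proof}
Consider $U_k\in\Sol(\BB_2)$ and affine functions $l_k(x)$ with $|Dl_k|\ge1/2$ and $|U_k-l_k|\le\epsilon_k\to0$. By Lemma \ref{lemlip} and (b), a subsequence of $W_k=(U_k-l_k)/\epsilon_k$ converges locally uniformly in $\BB_{1/2}$ to some $W$.

If $W$ were not subharmonic, then by (c) the functions $W_k-H+b|y|^{2s}$ would have maxima in a fixed compact subset of $\BB'\cap\Pi$. There the trace of $U_k$ is touched from above with gradient $Dl_k+\epsilon_kDH\ne0$, while $\TT U_k\le-\epsilon_kb$. This contradicts Definition \ref{defS}. The same applies to $-W$, so $W$ is harmonic.

By (a) and compactness, there are universal $\rho\in(0,1)$ and $C$ with the following property. If $|U-l|\le\epsilon$ in $\BB_2$, with $|Dl|\ge1/2$ and $\epsilon$ small, then $|U-l'|\le\rho^{3/2}\epsilon$ in $\BB_{2\rho}$ for some affine $l'(x)$ with $|Dl'-Dl|\le C\epsilon$. We iterate this around each point of $B_1$. The slopes move by at most $C\epsilon_0\sum_j\rho^{j/2}\le1/2$. So the trace of $U$ is differentiable, with nonzero gradient, everywhere in $B_1$. Every test function there has nonzero gradient, and (c) shows that $U$ is harmonic.
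\end{proof}

The next sliding argument is close to one in \cite[Section 2]{FH1}.

\begin{lemma}\label{lemfacet}
Let $U_k\in\Sol(\BB_{2r})$, $q\in\R^N$ and $b>0$. Suppose that $U_k-q\cdot x\to0$ uniformly on $\Pi$, and that $U_k-q\cdot x\ge2b|y|^{2s}-o(1)$ uniformly in $\BB_{2r}$. Then $q=0$, and $U_k(\cdot,0)$ is constant in $B_r$ for large $k$.
\end{lemma}

\begin{proof}
For small $\theta>0$ and $z\in B_r$, the function $U_k-q\cdot x+\theta P_z-b|y|^{2s}$ is $o(1)$ at $(z,0)$. It is at least $\theta|x-z|^2+\frac b2|y|^{2s}-o(1)$ everywhere. For large $k$, independent of $z$, its minimum over $\overline{\BB_r(z)}$ is thus interior. By the maximum principle, it is attained at a point $(x,0)$.

There $\TT U_k\ge b$, so the test gradient $q-2\theta(x-z)$ vanishes. Since $\theta$ is arbitrarily small, $q=0$, and then $x=z$. Hence $U_k(x',0)\ge U_k(z,0)-\theta|x'-z|^2$ for all $z\in B_r$ and $|x'-z|\le r$. The trace therefore has zero derivative in $B_r$.
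\end{proof}

\begin{proposition}\label{propreg}
There are universal $\alpha,r_0\in(0,1)$ and $C$ such that every $U\in\Sol(\BB_1)$ satisfies
\begin{equation}\label{holder}
\|DU\|_{C^\alpha(\BB_{1/2})}\le C\|DU\|_{L^2(\BB_1,m)}.
\end{equation}
Moreover, $U\in H^1_{loc}(m)$, and $U$ is harmonic outside $\KK=\Pi\cap\{DU=0\}$.

If $U_k\in\Sol(\BB_1)$, $U_k(0)=0$ and $\|\nabla U_k\|_{L^2(m)}\le1$, then a subsequence converges to an element of $\Sol(\BB_{r_0})$. The convergence holds in $H^1(\BB_{r_0},m)$, and uniformly for $U_k$ and $DU_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemsub} and the local maximum principle, $DU$ is locally bounded by its $L^2$ norm. After rescaling, we assume that $|DU|\le1$ in $\BB_1$ and $U(0)=0$.

Take a nonnegative $\varphi\in C_c^\infty(B_{1/2})$ of integral one, and let $J(y)=\int U(x,y)\varphi(x)dx$. Then $(y^aJ')'=y^a\int DU\cdot D\varphi\,dx$. So for some $b\in\R$,
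\begin{equation}\label{average}
y^aJ'(y)=2sb+O(y^{1+a}),\qquad\big|U-b|y|^{2s}\big|\le C\ \mbox{ in }\BB_{3/4}.
\end{equation}

We claim that, for a universal $\eta>0$, either $|DU|\le1-\eta$ in $\BB_{1/8}$, or $U$ is harmonic in $\BB_{1/8}$. Otherwise, after rotations, there are $U_k$ as above, not harmonic in $\BB_{1/8}$, with $\operatorname{ess\,sup}_{\BB_{1/8}}\partial_eU_k\to1$. The weak Harnack inequality for $1-(\partial_eU_k)_+$ gives $DU_k\to e$ in $L^1_{loc}(m)$. By \eqref{average} and (b), a subsequence of $U_k-b_k|y|^{2s}$ converges uniformly in $\BB_{1/2}$. The limit is admissible with $x$-gradient $e$, so it is $e\cdot x$ plus a multiple of $|y|^{2s}$. Adjusting $b_k$, we obtain
$$
U_k=e\cdot x+b_k|y|^{2s}+o(1)\quad\mbox{in }\BB_{1/2}.
$$
Lemma \ref{lemfacet}, applied to $\pm U_k$, forces $b_k\to0$. Then Lemma \ref{lemflat} gives a contradiction, and the claim follows.

We iterate the claim around any point of $\Pi\cap\BB_{3/4}$. The supremum of $|DU|$ decays geometrically until a ball is reached, if ever, in which $U$ is harmonic. In both cases the oscillation of $DU$ in the ball of radius $r$ is at most $Cr^\alpha$. With interior estimates off $\Pi$, this proves \eqref{holder}. By (c), $U$ is harmonic outside $\KK$.

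Lemma \ref{lemsub} and the Caccioppoli inequality bound $D^2U$ in $L^2_{loc}(m)$. Since $\partial_y(y^aU_y)=-y^a\Delta_xU$, the functions $y^aU_y(\cdot,y)$ are bounded in $L^2_{loc}(dx)$, uniformly as $y\downarrow0$. Thus, locally,
\begin{equation}\label{strip}
\int_{\{|y|<\delta\}}U_y^2\,dm\le C\delta^{2s},
\end{equation}
where $C$ also depends on a bound for $b$. In particular, $U\in H^1_{loc}(m)$.

For a sequence of bounded energy, the first formula in \eqref{average} bounds $b_k$. The convergence then follows from (b), \eqref{holder}, \eqref{strip} and interior estimates off $\Pi$. The limit is harmonic near each point of $\Pi$ where its $x$-gradient is nonzero, so it belongs to $\Sol$.
\end{proof}

\subsection{Convexity of the energy}

\begin{proof}[Proof of Theorem \ref{teomon}]
Let $x_0=0$, $n=N-2s$ and $V=X\cdot\nabla U$. By interior estimates and the continuity of $U$, we have $yU_y\to0$ locally uniformly as $y\to0$. So $V$ is continuous and vanishes on $\KK$. It is harmonic outside $\KK$, because dilations preserve harmonic functions.

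The Caccioppoli inequality for $(\pm V-\tau)_+$, with $\tau\downarrow0$, shows that $V\in H^1_{loc}(m)$. It also shows that, for any cutoff $\varphi$, the function $\varphi V$ is an $H^1$ limit of functions supported away from $\KK$. Therefore
\begin{equation}\label{tests}
\int\nabla U\cdot\nabla(\varphi V)\,dm=0,\qquad\int\nabla V\cdot\nabla(\varphi V)\,dm=0.
\end{equation}

Write $X=e^t\theta$ with $\theta\in S^N$, so that $V=U_t$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S^N,|y|^a)$, and put
$$
G=(U_t,\nabla_\theta U),\qquad E(t)=\|G\|^2,\qquad q(t)=\|V\|^2.
$$
Then $G_t=(V_t,\nabla_\theta V)$ is locally square integrable, and $E'=2\langle G,G_t\rangle$. For $\varphi=\varphi(t)$, the identities \eqref{tests} read
$$
\int e^{nt}\big(\tfrac12\varphi E'+\varphi'q\big)dt=0,\qquad\int e^{nt}\big(\varphi\|G_t\|^2+\tfrac12\varphi'q'\big)dt=0.
$$
That is, $E'=2(q'+nq)$ and $2\|G_t\|^2=q''+nq'$. Differentiating the first identity, we get
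\begin{equation}\label{key}
E''=4\|G_t\|^2.
\end{equation}
By the Cauchy--Schwarz inequality, $(E')^2\le EE''$. So $\log(E+\tau)$ is convex for each $\tau>0$. The function $U$ is analytic off $\Pi$ and nonconstant, so $E\not\equiv0$, and $\log E$ is finite and convex. Finally,
$$
\EE(0,e^t)=\int_{-\infty}^0e^{n(t+t')}E(t+t')\,dt'
$$
is an integral of log-convex functions of $t$. It is log-convex by H\"older's inequality.
\end{proof}

\begin{lemma}\label{lemrigid}
Let $U\in\Sol(\R^{N+1})$ be nonconstant. If $\EE(0,2r)=2^{N-2s+2\kappa}\EE(0,r)$ for all $r>0$, then $U-U(0)$ is homogeneous of degree $\kappa$.
\end{lemma}

\begin{proof}
The convex function $\log\EE(0,e^t)$ has constant increments, so it is affine. Hence $E=ce^{2\kappa t}$. By \eqref{key},
$$
\|G_t-\kappa G\|^2=\tfrac14E''-\kappa E'+\kappa^2E=0.
$$
Thus $V-\kappa U$ is constant, and $V(0)=0$.
\end{proof}

\section{Regularity of the free boundary}\label{secfb}

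\subsection{Blow-ups}
By Theorem \ref{teomon}, the quotient in \eqref{freq} is nondecreasing in $r$. The rescalings
$$
U_r(X)=\frac{U((x_0,0)+rX)-u(x_0)}{\big(r^{2s-N}\EE(x_0,r)\big)^{1/2}}
$$
have unit energy in $\BB_1$, and hence bounded energy in each fixed ball as $r\to0$. By Proposition \ref{propreg}, they converge along subsequences to nonzero functions $U_0\in\Sol(\R^{N+1})$, called \emph{blow-ups}. By Lemma \ref{lemrigid}, these are homogeneous of degree $\kappa(x_0)$.

With $\varrho=(x_1^2+y^2)^{1/2}$, the model solution of the obstacle problem is
$$
U_*=(\varrho+x_1)^s(x_1-s\varrho),\qquad\partial_1U_*=(1-s^2)(\varrho+x_1)^s.
$$
On $\Pi\cap\{x_1<0\}$ we have $U_*=0$ and $\TT U_*<0$.

\begin{lemma}\label{lemhom}
Let $U_0\in\Sol(\R^{N+1})$ be nonconstant and homogeneous of degree $\kappa$.
\begin{enumerate}
\item[(i)] If $U_0$ depends only on $(x_1,y)$ and $\kappa>1$, then one of $\kappa$, $\kappa-s$, $\kappa-2s$ is an integer. At the points of $\Pi$ with $x_1\ne0$, its frequency is $1$ or $2s$.
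\item[(ii)] If $\kappa<2$, then, up to a constant factor and an orthogonal change of $x$, $U_0$ is one of $x_1$, $|y|^{2s}$, $U_*$, $x_1|y|^{2s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $U_0=\varrho^\kappa F(\xi)$ with $\xi=x_1/\varrho$. Then
$$
(1-\xi^2)F''-(1+a)\xi F'+\kappa(\kappa+a)F=0.
$$
The Frobenius exponents at $\xi=\pm1$ are $0$ and $s$. On each half of $\Pi$ there are two possibilities. Either $U_0$ vanishes, and $F$ is the solution of exponent $s$, or $DU_0\ne0$, so that $U_0$ is smooth and $F$ is the analytic solution. Hence $F=(1-\xi)^\mu(1+\xi)^\nu P(\xi)$, where $\mu,\nu\in\{0,s\}$, $P$ is entire and $P(\pm1)\ne0$.

Infinity is a regular singular point, with growth exponents $\kappa$ and $-\kappa-a<0$. So $P$ is a polynomial and $\kappa=\deg P+\mu+\nu$. The assertion for $x_1\ne0$ follows from $P(\pm1)\ne0$.

(ii) If $\kappa\le1$, the continuous homogeneous function $DU_0$ is constant. Then $U_0=p\cdot x+b|y|^{2s}$, and $b=0$ if $p\ne0$.

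Let $1<\kappa<2$ and $N\ge2$. Each $\partial_eU_0$ vanishes on $\KK$ and is harmonic elsewhere. It therefore satisfies the second identity in \eqref{tests}, which gives
$$
\|\nabla_\theta\partial_eU_0\|^2=(\kappa-1)(\kappa-1+n)\|\partial_eU_0\|^2,\qquad n=N-2s.
$$
Even homogeneous harmonic functions are smooth, hence polynomials. So the least positive even eigenvalue on the weighted sphere is $1+n$, which exceeds the factor above. It follows that $\partial_eU_0\equiv0$ whenever its weighted mean on $S^N$ is zero. This is one linear condition on $e$, so we may assume that $U_0$ depends only on $(x_1,y)$, as it does when $N=1$.

Now the proof of (i) leaves the degrees $2s$, $1+s$ and $1+2s$. Given $\kappa$, $\mu$ and $\nu$, the function $F$ is unique up to a factor. This gives the last three functions in the list.
\end{proof}

\subsection{Structure of the free boundary}
Here we prove Theorem \ref{teofb}.

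\begin{proof}[Proof of (i) and (ii)]
Let $x_0\in\Gamma$ and $\kappa=\kappa(x_0)$. Convexity gives $\EE(x_0,r)\le Cr^{N-2s+2\kappa}$ for small $r$, and the growth bound follows from \eqref{holder}.

Assume that $\kappa<2$, and let $U_k=U_{r_k}\to U_0$, with traces $u_k$. Since $DU_k(0)=0$, the blow-up is not linear. Since $u$ is not constant near $x_0$, Lemma \ref{lemfacet} excludes multiples of $|y|^{2s}$. After normalizing, and possibly replacing $u$ by $-u$, we have $U_0=U_*$ or $U_0=x_1|y|^{2s}$. In both cases $\partial_1U_0\ge0$, with strict inequality off $\Pi$.

\smallskip
\textit{Step 1: for large $k$, $\partial_1U_k\ge0$ in the cube $\mathcal Q=(-1,1)^{N+1}$.} We use the barrier argument of \cite{ACS,CSS}. Fix $\delta>0$ with $N\delta^2\le1-s$. For $|y|\ge\delta$ the claim follows from uniform convergence. For $z\in[-1,1]^N$, consider $\partial_1U_k+\theta P_z$ in the cylinder $\{|x-z|\le1,\ |y|\le\delta\}$.

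If $\theta>0$ is small and $k$ is large, this function is positive on the top and the bottom. It is positive on the side, where $P_z\ge1/2$. It is nonnegative on $\Pi\cap\{DU_k=0\}$ and harmonic elsewhere. So it is nonnegative, and taking $x=z$ proves the claim.

By Lemma \ref{lemsub}, we now have $\partial_1(LU_k)\ge0$ in $\mathcal Q$, in the sense of distributions. Also $LU_k=0$ near every point of $\Pi$ where $\partial_1u_k>0$. Hence, for $x\in\mathcal Q\cap\Pi$,
\begin{equation}\label{sign}
\begin{array}{l}
LU_k\le0\mbox{ near }x,\mbox{ if }\partial_1u_k(x+te_1)>0\mbox{ for some }t\ge0,\\[2pt]
LU_k\ge0\mbox{ near }x,\mbox{ if }\partial_1u_k(x-te_1)>0\mbox{ for some }t\ge0,
\end{array}
\end{equation}
where the points $x\pm te_1$ are required to lie in $\mathcal Q$.

\smallskip
\textit{Step 2: the case $U_0=x_1|y|^{2s}$ does not occur.} By Lemma \ref{lemfacet} and a covering argument, for large $k$ the function $u_k$ equals constants $c_\pm$ on $\mathcal Q\cap\Pi\cap\{\pm x_1\ge1/2\}$. If $c_-=c_+$, then Step 1 makes $u$ constant near $x_0$, a contradiction. Otherwise $\partial_1u_k>0$ somewhere on the $x_1$-axis. By \eqref{sign}, $LU$ has a sign near $(x_0,0)$, and $LU_0$ inherits it. But $LU_0$ is a nonzero multiple of $x_1\,dx$ on $\Pi$, which changes sign.

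Thus $U_0=U_*$ and $\kappa=1+s$, which proves (i).

\smallskip
\textit{Step 3: reduction to the obstacle problem.} For large $k$, Lemma \ref{lemfacet} shows that $u_k$ equals a constant $c$ on $\mathcal Q\cap\Pi\cap\{x_1\le-1/2\}$. By uniform convergence, $\partial_1u_k>0$ where $x_1\ge1/2$. Step 1 and \eqref{sign} give, in $\mathcal Q$,
$$
u_k\ge c,\qquad LU_k\le0,\qquad LU_k=0\ \mbox{ outside }\Pi\cap\{u_k=c\}.
$$
By the strong maximum principle, $\partial_1U_k>0$ outside the last set. So $\{Du_k=0\}=\{u_k=c\}$, and $c=u_k(0)=0$.

Hence $U_k$ solves the thin obstacle problem for $L$ with zero obstacle, and its free boundary is the rescaled $\Gamma$. Its blow-up at the origin has degree $1+s$. Near such a point, the free boundary of that problem is a $C^{1,\alpha}$ hypersurface \cite{CSS}, and it is real analytic \cite{KRS}.
\end{proof}

\begin{proof}[Proof of (iii)]
By monotonicity and $H^1$ convergence, the frequency is upper semicontinuous, jointly in the point and the solution. In particular, $\Sigma=\{\kappa\ge1+s\}\supset\Gamma$ is relatively closed.

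Let $U_0$ be a blow-up at a point of $\Sigma$, of degree $\kappa$. Its frequency function is invariant under dilations. At any $z\in\R^N$, its doubling quotient tends to $2^{N-2s+2\kappa}$ as $r\to\infty$. So its frequency at $z$ is at most $\kappa$. If equality holds, then $U_0-U_0(z,0)$ is homogeneous about $(z,0)$, by Lemma \ref{lemrigid}. Subtracting the two Euler identities shows that $z\cdot DU_0$ is constant. As $DU_0(0)=0$, the function $U_0$ is invariant in the direction $z$.

These are the hypotheses of the Federer--Almgren dimension reduction, in the form of \cite[Theorem 3.2]{W}. It states that the points of $\Sigma$ at which no blow-up is invariant in more than $j$ independent directions form a set of Hausdorff dimension at most $j$.

Invariance in $N$ directions would give $U_0=b|y|^{2s}$, of degree $2s<1+s$. Hence $\dim\Sigma\le N-1$. Outside a set of dimension at most $N-2$, some blow-up depends on only one of the $x$ variables, and Lemma \ref{lemhom}(i) gives the stated frequencies.

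Finally, let $N=1$, and suppose that distinct points $x_k\in\Sigma$ converge to $x_0\in\Omega$. A blow-up at $x_0$ along $r_k=|x_k-x_0|$ has frequency at least $1+s$ at $1$ or at $-1$. This contradicts Lemma \ref{lemhom}(i).
\end{proof}

\end{document}
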